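\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\ol}{\overline}
\newcommand{\Aw}{\A_{\omega,\alpha}}
\newcommand{\Ai}{\A_{\infty,\alpha}}
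\newcommand{\Fw}{F_{\omega,\alpha}(\A)}
\newcommand{\Finf}{F_{\infty,\alpha}(\A)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\subjclass[2020]{46L55, 46L35, 46L08.}
\keywords{Isometric shift-absorption, Rokhlin flow, central sequence, locally compact group, generalized gauge action, Cuntz-Pimsner algebra.}

\title[Shift-absorption for locally compact groups]{A characterization of isometric shift-absorption \\ for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize isometric shift-absorption, the outerness hypothesis in the Gabe-Szab\'o classification theorem, for every non-trivial second countable locally compact group. An action on a unital separable simple nuclear $\rC^*$-algebra has this property precisely when the induced action on equicontinuous central sequences is faithful and has no non-trivial invariant ideals. No amenability or tensorial absorption is assumed. We deduce that, for pointwise outer actions on unital Kirchberg algebras, the property is detected by any open subgroup. We then determine which generalized gauge actions on the $\rC^*$-algebra of a finite strongly connected graph have it.
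\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Cuntz-Pimsner algebras are one of the few sources of actions of non-discrete groups on simple $\rC^*$-algebras with which one can compute. Every action of a group $G$ on a $\rC^*$-correspondence $X$ induces a generalized gauge action on $\O_X$, and its reduced crossed product is again a Cuntz-Pimsner algebra. This is due to Hao and Ng \cite{HN} for amenable groups, and to Dor-On and Thompson \cite{DT} and Mukohara and Suzuki \cite{MS} in general. With the crossed product identified, the next task is to understand the action itself up to cocycle conjugacy.

The main tool for this is the theorem of Gabe and Szab\'o \cite{GS}, which classifies amenable, \emph{isometrically shift-absorbing} actions on Kirchberg algebras by equivariant $KK$-theory. The second hypothesis asks for an approximately central family of isometries that transforms according to the regular representation of $G$. This paper is about how to recognize when such a family exists.

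For discrete groups the answer is that the action should be pointwise outer. This goes back to Nakamura \cite{Nak} and Izumi and Matui \cite{IM}; see \cite{GS}. For compact groups, Izumi \cite{Izu} proved that a faithful action is isometrically shift-absorbing if its fixed point algebra is a Kirchberg algebra with trivial relative commutant. For $G=\bR$ the property is equivalent to Kishimoto's Rokhlin property \cite{Kis96, GS}, and Szab\'o has asked for reasonable assumptions under which the latter holds automatically \cite[Introduction]{Sza}. Pointwise outerness is not enough for non-discrete groups, as the gauge action on $\O_2$ shows.

Our main result is a criterion that applies to all of these groups at once. Write $\Aw$ for the part of the ultrapower of $\A$ represented by equicontinuous sequences, and put $\Fw=\Aw\cap\A'$. A $G$-$\rC^*$-algebra is \emph{$G$-simple} if it has no non-trivial closed invariant ideals.

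\begin{theoremx}\label{t:a}
Let $G\neq\{e\}$ be a second countable locally compact Hausdorff group, and let $\alpha$ be an action of $G$ on a unital separable simple nuclear C*-algebra $\A$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The action $\alpha$ is isometrically shift-absorbing.
\item $G$ acts faithfully on $\Fw$, and $\Fw$ is $G$-simple.
\item $G$ acts faithfully on $\Fw$, and $\Aw$ is $G$-simple.
\end{enumerate}
In this case $\A$, $\Aw$ and $\Fw$ are purely infinite and simple.
\end{theoremx}

In condition (iii), the only requirement on central sequences is that each $g\neq e$ moves one of them. The other requirement involves no centrality. It is the dynamical form of Kirchberg's description of pure infiniteness through simplicity of the ultrapower \cite{Kir}. Since $\Aw$ only depends on a neighbourhood of the identity in $G$, we deduce that a pointwise outer action on a unital Kirchberg algebra is isometrically shift-absorbing if and only if its restriction to an open subgroup is (Corollary \ref{c:open}).

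Both conditions can be checked in practice, and this leads to our second result. A generalized gauge flow on the algebra of a finite graph can be written as $S_f\mapsto e^{it\varepsilon(f)}S_f$ after a change of basis on the edges $f$. We call the sum of $\varepsilon$ along a path its \emph{energy}.

\begin{theoremx}\label{t:b}
Let $X$ be the C*-correspondence of a finite strongly connected graph which has an edge and is not a cycle. A generalized gauge action $\alpha:G\acts\O_X$ of a second countable locally compact Hausdorff group is isometrically shift-absorbing if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha_g$ is outer for every $g\neq e$, and
\item for every non-trivial continuous homomorphism $\gamma:\bR\to G$, some closed path has negative energy for the flow $\alpha\circ\gamma$.
\end{enumerate}
\end{theoremx}

When $G$ is amenable, these actions are therefore covered by the classification in \cite{GS}. The closest earlier results concern quasi-free actions on Cuntz algebras. They are due to Kishimoto \cite{Kis02} for flows, and to Mukohara and Suzuki \cite{MS} for compact groups, where the Hao-Ng isomorphism is used to answer a question of Izumi.

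The key step towards Theorem \ref{t:a} is that faithfulness alone forces $\Fw$ to contain an equivariant image of the cone over \emph{every} unital separable $G$-$\rC^*$-algebra (Proposition \ref{p:cone}). As in \cite{DT}, we work with the direct integral $\pi_\alpha$ of the translates of a representation $\pi$. We show that this is a central decomposition for a generic irreducible $\pi$. The link between central sequences and such orbits is due to Kishimoto \cite{Kis87} for abelian groups, and is related to the quasi-product actions of compact groups in \cite{BEK}. We then use Voiculescu's theorem fibrewise, and return to $\A$ by the $\sigma$-ideal method of \cite{Kir, KR}.

One question is left open. It is natural to expect, in view of \cite{Kis96, Kis02}, that a pointwise outer flow on a Kirchberg algebra has the Rokhlin property whenever its crossed product is purely infinite and simple. We do not prove this. Theorem \ref{t:a} reduces its unital case to deriving condition (iii) from those hypotheses.

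Section \ref{s:prelim} collects what we need on sequence algebras, shift-absorption and graph algebras. Theorem \ref{t:a} and its corollaries are proved in Section \ref{s:main}, and Theorem \ref{t:b} in Section \ref{s:graph}.

\section{Preliminaries}\label{s:prelim}

Throughout, $G$ is a second countable locally compact Hausdorff group with a left Haar measure, and $\lambda$ is its left regular representation. We fix compact neighbourhoods $C_1\subseteq C_2\subseteq\cdots$ of $e$ whose interiors cover $G$, and a free ultrafilter $\omega$ on $\bN$. A \emph{dynamical system} $(\A,G,\alpha)$ is a point-norm continuous action on a unital $\rC^*$-algebra. For $f\in L^1(G)$ we write $\alpha_f(a)=\int f(g)\alpha_g(a)\,dg$. Inner products are linear in the second variable.

\subsection{Equicontinuous sequences and approximation}\label{ss:seq}

A bounded sequence $(x_n)$ in $\A$ is \emph{equicontinuous} if $\sup_n\|\alpha_g(x_n)-x_n\|\to0$ as $g\to e$. The images of such sequences in the ultrapower $\A_\omega$ and in $\ell^\infty(\A)/c_0(\A)$ are denoted by $\Aw$ and $\Ai$. They carry continuous actions, again written $\alpha$. We put $\Fw=\Aw\cap\A'$ and $\Finf=\Ai\cap\A'$. Three elementary observations will be used often.
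\begin{enumerate}[label=(E\arabic*)]
\item\label{e:conv} If $(c_n)$ is bounded and $f\in L^1(G)$, then $(\alpha_f(c_n))$ is equicontinuous.
\item\label{e:unif} If $(x_n)$ is equicontinuous, then so is the family of maps $g\mapsto\alpha_g(x_n)$. Hence asymptotic norm estimates for these maps, with bounds continuous in $g$, hold uniformly on compact sets once they hold pointwise.
\item\label{e:mod} A bounded sequence is equicontinuous if $\|\alpha_g(x_n)-x_n\|\leq\mu(g)+\epsilon_n$ for $g\in C_1$, where $\mu(g)\to0$ as $g\to e$ and $\epsilon_n\to0$.
\end{enumerate}

For a representation $\pi:\A\to\bB(\H)$, define $\pi_\alpha:\A\to\bB(\H)\ol\otimes L^\infty(G)$ by $\pi_\alpha(a)(g)=\pi(\alpha_g^{-1}(a))$. The pair $(\pi_\alpha,I\otimes\lambda)$ is covariant.

We rely on the following known results.
\begin{enumerate}[label=(K\arabic*)]
\item\label{k:exc} \emph{Excision} \cite{AAP}. Given a pure state $\rho$ of $\A$, finitely many $a\in\A$ and $\epsilon>0$, there is a positive contraction $b$ with $\rho(b)=1$ and $\|b(a-\rho(a))b\|<\epsilon$ for each of these $a$.
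\item\label{k:voi} \emph{Glimm's lemma and Voiculescu's theorem} \cite[Section 1.7]{BO}. Let $\A$ be unital, separable, simple and infinite dimensional, and let $\pi$ be a unital representation on a separable Hilbert space. Every unital completely positive map $\A\to M_k$ is a point-norm limit of compressions of $\pi$. Moreover, $\pi$ is approximately unitarily equivalent to $\pi\otimes I_{\ell^2}$.
\item\label{k:kas} \emph{Kasparov's lemma} \cite[Lemma 1.4]{Kas}. An invariant ideal in a separable $G$-$\rC^*$-algebra $\C$ has a sequential approximate identity of positive contractions which is quasi-central in $\C$ and asymptotically invariant, uniformly on compact subsets of $G$.
\item\label{k:kp} If $\A$ is a unital Kirchberg algebra, then $\A_\omega$ and $\A_\omega\cap\A'$ are purely infinite and simple \cite{KP, Kir}.
\end{enumerate}

\subsection{Isometric shift-absorption}\label{ss:isa}

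\begin{definition}[\cite{GS}]
A \emph{shift family} in a dynamical system $(\E,G,\alpha)$ is a linear map $s:L^2(G)\to\E$ such that $s(\xi)^*s(\eta)=\langle\xi,\eta\rangle1$ and $\alpha_g(s(\xi))=s(\lambda_g\xi)$. An action on a unital separable $\rC^*$-algebra $\A$ is \emph{isometrically shift-absorbing} if there is a shift family in $\Finf$.
\end{definition}

Two further facts from \cite{GS} are needed. On a Kirchberg algebra, an action of a countable discrete group is isometrically shift-absorbing if and only if it is pointwise outer. A flow on a Kirchberg algebra is isometrically shift-absorbing if and only if it has the Rokhlin property.

The following averaging construction is adapted from \cite{GS}. Let $(\E,G,\alpha)$ be a dynamical system containing $\A$ as a unital invariant subalgebra, and let $h\in\E\cap\A'$ be an invariant positive contraction. Suppose that $t_i:L^2(G)\to\E\cap\A'$ are equivariant linear maps with
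\begin{equation}\label{eq:t}
t_i(\xi)^*t_j(\eta)=\delta_{ij}\langle\xi,\eta\rangle h^2 .
\end{equation}
Then $\xi\otimes x\mapsto t_i(\xi)x$ extends to a contractive $\A$-bimodule map $T_i$ from the Hilbert module $L^2(G)\otimes\E$ into $\E$. For $Z\in\rC_c(G,\E)$ we have $\alpha_k(T_i(Z))=T_i(k\cdot Z)$, where $(k\cdot Z)(g)=\alpha_k(Z(k^{-1}g))$. Given $x\in\E$ and $\xi\in\rC_c(G)$, put
\[
t_i[x](\xi)=T_i\big(g\mapsto\xi(g)\alpha_g(x)\big).
\]
This extends to an equivariant linear map $t_i[x]:L^2(G)\to\E$ of norm at most $\|x\|$. For $a\in\A$ we have
\begin{align}
t_i[x](\xi)^*\,a\,t_j[y](\eta)&=\delta_{ij}\int_G\ol{\xi(g)}\eta(g)\,\alpha_g(x)^*\,ah^2\,\alpha_g(y)\,dg, \label{eq:avg}\\
\big\|\big[t_i[x](\xi),a\big]\big\|&\leq\|\xi\|\sup_{g\in\supp\xi}\|[\alpha_g(x),a]\|. \label{eq:comm}
\end{align}
The point is that $t_i[x](\xi)$ has a modulus of continuity which depends only on $\xi$ and $\|x\|$.

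\begin{lemma}\label{l:approx}
Let $\A$ be separable. Suppose there are shift families $s_k$ in $\Aw$ such that $\|[s_k(\xi),a]\|\to0$ for all $\xi\in L^2(G)$ and $a\in\A$. Then $\alpha$ is isometrically shift-absorbing.
\end{lemma}

\begin{proof}
Fix an orthonormal basis $(\xi_i)$ of $L^2(G)$ and a dense sequence $(a_j)$ in $\A$. By \ref{e:unif}, suitable terms $y_{i,k}\in\A$ of sequences representing the elements $s_k(\xi_i)$ satisfy
\[
\sup_{g\in C_k}\|y_{i,k}^*\alpha_g(y_{j,k})-\langle\xi_i,\lambda_g\xi_j\rangle\|<\tfrac1k,\qquad
\|[y_{i,k},a_j]\|\leq\|[s_k(\xi_i),a_j]\|+\tfrac1k
\]
for $i,j\leq k$. The first estimate gives $\|\alpha_g(y_{i,k})-y_{i,k}\|^2\leq\|\lambda_g\xi_i-\xi_i\|^2+4/k$ for $g\in C_k$. By \ref{e:mod}, the sequence $(y_{i,k})_k$ defines an element $y_i\in\Finf$, and $y_i^*\alpha_g(y_j)=\langle\xi_i,\lambda_g\xi_j\rangle$. Thus $\xi_i\mapsto y_i$ extends to a linear isometry $s$ with $s(\eta)^*\alpha_g(s(\xi))=\langle\eta,\lambda_g\xi\rangle$. Expanding $|\alpha_g(s(\xi))-s(\lambda_g\xi)|^2$ shows that $s$ is equivariant.
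\end{proof}

\subsection{Graph correspondences and generalized gauge actions}\label{ss:graph}

Let $E$ be a graph as in Theorem \ref{t:b}. Its correspondence over $\B=\bigoplus_v\bC p_v$ is $X=\bigoplus_{v,w}X_{vw}$, where $X_{vw}=p_vXp_w$ is the Hilbert space having the edges from $v$ to $w$ as an orthonormal basis. The algebra $\O_X$ is a unital Kirchberg algebra. It is generated by elements $S_\xi=p_vS_\xi p_w$, linear in $\xi\in X_{vw}$, with
\[
S_\xi^*S_\eta=\langle\xi,\eta\rangle p_w\quad(\xi,\eta\in X_{vw}),\qquad\sum_{f\text{ an edge}}S_fS_f^*=1 .
\]
For a path $\mu=f_1\cdots f_k$ we write $S_\mu=S_{f_1}\cdots S_{f_k}$, and we extend this linearly to finite combinations of paths. A \emph{polynomial} is a linear combination of elements $S_\mu S_\nu^*$.

Let $\F$ be the Hilbert space with the finite paths as an orthonormal basis. Given an expression for a polynomial $x$, let $\widetilde x\in\bB(\F)$ be the same expression in the creation operators. The assignment $x\mapsto\widetilde x$ induces a unital $*$-homomorphism from $\O_X$ to the Calkin algebra of $\F$. Likewise, if $\L_v\subseteq\F$ is the closed span of the closed paths at $v$, it induces a unital $*$-homomorphism from $p_v\O_Xp_v$ to the Calkin algebra of $\L_v$. Both are injective, by simplicity.

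A \emph{generalized gauge action} is an action on $\O_X$ which preserves $\B$ and the copy of $X$. If $G$ is connected, such an action fixes each $p_v$ and is given by unitary representations on the spaces $X_{vw}$. We then write $u$ for the induced representation on $\F$, so that $\alpha_g(S_\eta)=S_{u_g\eta}$. For $G=\bR$, replacing the edges by orthonormal bases of eigenvectors gives the energies appearing in Theorem \ref{t:b}.

\section{Central sequences and shift-absorption}\label{s:main}

We first draw out the consequences of faithfulness (Propositions \ref{p:orbit} and \ref{p:cone}), which do not require nuclearity. We then combine them with $G$-simplicity to prove Theorem \ref{t:a}.

\begin{proposition}\label{p:orbit}
Let $(\A,G,\alpha)$ be a dynamical system with $\A$ separable and simple. If $G$ acts faithfully on $\Fw$, then there is an irreducible representation $\pi:\A\to\bB(\H)$ such that $\pi_\alpha(\A)''=\bB(\H)\ol\otimes L^\infty(G)$.
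\end{proposition}

\begin{proof}
We begin with a claim. Let $(d_n)$ be a bounded central sequence of self-adjoint elements with $\max\spec(d_n)\to1$. Then $\limsup_n\rho(d_n)=1$ for a comeagre set of $\rho$ in the Polish space of pure states of $\A$.

It suffices to show that, for each $N$, the open set of pure states satisfying $\rho(d_n)>1-1/N$ for some $n\geq N$ meets every non-empty open set $U$ of pure states. By \ref{k:exc}, there are a positive $b\in\A$ of norm one and $0<\delta<1/N$ such that each pure state with $\rho(b)>1-2\delta$ lies in $U$. Let $d\in\A_\omega\cap\A'$ be the class of $(d_n)$. As $\A$ is simple and unital, the natural map $\rC(\spec d)\otimes\A\to\A_\omega$ is injective, and so $\max\spec(b+d)=2$. Choose $n\geq N$ with $\max\spec(b+d_n)>2-\delta$ and $\max\spec(d_n)<1+\delta$. A pure state with $\rho(b+d_n)>2-\delta$ then satisfies $\rho(b)>1-2\delta$ and $\rho(d_n)>1-\delta$. This proves the claim.

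Now let $g\neq g'$ in $G$. By faithfulness, there is a self-adjoint $x\in\Fw$ with $\max\spec(\alpha_g^{-1}(x)-\alpha_{g'}^{-1}(x))=1$. Passing to a subsequence of a representative, we get an equicontinuous central sequence $(x_n)$ of self-adjoint elements for which $d_n=\alpha_g^{-1}(x_n)-\alpha_{g'}^{-1}(x_n)$ is as in the claim. By equicontinuity, $(g,g')$ has an open neighbourhood $O$ such that
\[
\|\alpha_k^{-1}(x_n)-\alpha_{k'}^{-1}(x_n)-d_n\|\leq\tfrac12,\qquad (k,k')\in O,\ n\in\bN .
\]
Countably many of these sets $O$ cover the complement of the diagonal in $G\times G$. Choose a pure state $\rho$ in all of the corresponding comeagre sets, and let $\pi$ be its GNS representation.

Fix one of the sets $O$. Passing to a further subsequence and using the Arzel\`a-Ascoli theorem, we may assume that $\rho(d_n)\to1$ and that the functions $k\mapsto\rho(\alpha_k^{-1}(x_n))$ converge pointwise to some $f_O\in\rC_b(G)$. Then $f_O(k)-f_O(k')\geq1/2$ for $(k,k')\in O$. For each $k$ the sequence $(\alpha_k^{-1}(x_n))$ is central, so all weak cluster points of its image under $\pi$ are scalars. Hence $\pi(\alpha_k^{-1}(x_n))\to f_O(k)I$ weakly. By dominated convergence, $\pi_\alpha(x_n)\to I\otimes f_O$ weakly.

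The countably many functions $f_O$ separate the points of $G$, so they generate its Borel $\sigma$-algebra. Therefore $I\otimes L^\infty(G)\subseteq\pi_\alpha(\A)''$. Every operator in $\pi_\alpha(\A)'$ is thus decomposable, and almost all of its fibres commute with $\pi(\A)$. We conclude that $\pi_\alpha(\A)'=I\otimes L^\infty(G)$.
\end{proof}

\begin{proposition}\label{p:cone}
Let $(\A,G,\alpha)$ be a dynamical system with $\A$ separable and simple, and suppose that $G\neq\{e\}$ acts faithfully on $\Fw$. Let $(\D,G,\beta)$ be any dynamical system with $\D$ separable. Then there are an invariant positive element $h\in\Fw$ of norm one and an equivariant $*$-linear map $\theta:\D\to\Fw$ such that
\[
\theta(1)=h\qquad\text{and}\qquad\theta(b)\theta(b')=h\theta(bb'),\quad b,b'\in\D .
\]
\end{proposition}

\begin{proof}
Since $\Fw\neq\bC$, the algebra $\A$ is infinite dimensional. Take $\pi$ as in Proposition \ref{p:orbit}. By \ref{k:voi}, there are unital representations $\sigma_n:\D\to\bB(\H)$ with $\|[\sigma_n(b),\pi(a)]\|\to0$ for all $a\in\A$ and $b\in\D$. Put $\tau_n=(\sigma_n)_\beta$. Then $\tau_n$ takes values in $\pi_\alpha(\A)''$, and $(\tau_n,I\otimes\lambda)$ is covariant.

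We first approximate $\tau_n$ from within $\A$. Fix a unit vector $\Omega\in L^2(G,\H)$, a countable dense subgroup $\Gamma\subseteq G$, and a countable dense $\Gamma$-invariant set $\A_0\subseteq\A$. Fix also a dense sequence in $\D$ of the form $b_i=\beta_{f_i}(c_i)$, where $f_i\in\rC_c(G)$ and $c_i\in\D$. Enumerate the noncommutative $*$-polynomials over $\bQ[i]$ in variables indexed by $\A_0\sqcup(\Gamma\times\bN)$. Given $x_{i,n}\in\A$, we evaluate such a polynomial $P$ in three ways:
\[
\begin{array}{lll}
P_n\in\A & \text{by }a\mapsto a, & (g,i)\mapsto\alpha_g(x_{i,n}),\\[2pt]
P_n'\in\pi_\alpha(\A)'' & \text{by }a\mapsto\pi_\alpha(a), & (g,i)\mapsto\tau_n(\beta_g(b_i)),\\[2pt]
P^\otimes\in\A\otimes_{\max}\D & \text{by }a\mapsto a\otimes1, & (g,i)\mapsto1\otimes\beta_g(b_i).
\end{array}
\]
For fixed $i$ and $n$, Kaplansky's density theorem gives a sequence $(c^{(l)})_l$ in $\A$, bounded by $\|c_i\|$, with $\pi_\alpha(c^{(l)})\to\tau_n(c_i)$ in the strong* topology. By covariance and dominated convergence, $\pi_\alpha(\alpha_g\alpha_{f_i}(c^{(l)}))\to\tau_n(\beta_g(b_i))$ in the same topology for every $g$. We may therefore choose $x_{i,n}=\alpha_{f_i}(c_{i,n})$, with $\|c_{i,n}\|\leq\|c_i\|$, so that
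\[
\|(\pi_\alpha(P_n)-P_n')\Omega\|<1/n\quad\text{for the first $n$ polynomials $P$}.
\]
By \ref{e:conv}, each sequence $(P_n)_n$ defines an element $P^\omega\in\Aw$.

For each $g\in G$, the representations $\pi\circ\alpha_g^{-1}$ and $\sigma_n\circ\beta_g^{-1}$ commute asymptotically in norm. It follows that $\limsup_n\|P_n'(g)\|\leq\|P^\otimes\|$. These norms are bounded uniformly in $n$ and $g$, so Fatou's lemma yields
\begin{equation}\label{eq:fatou}
\limsup_n\|\pi_\alpha(P_n)\Omega\|\leq\|P^\otimes\|.
\end{equation}

Let $\C\subseteq\Aw\oplus(\A\otimes_{\max}\D)$ be the closure of the set of pairs $(P^\omega,P^\otimes)$. This is a separable unital $G$-invariant $\rC^*$-subalgebra. It contains $(a,a\otimes1)$ for every $a\in\A$, and it maps onto the second summand. Let $\C_1$ be its image in the first summand, and let $\J=\{y:(y,0)\in\C\}$, which is an invariant ideal of $\C_1$. By \eqref{eq:fatou} and continuity, $\lim_\omega\|\pi_\alpha(y_n)\Omega\|=0$ whenever $(y_n)$ represents an element of $\J$.

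Let $(j_k)$ be an approximate identity of $\J\subseteq\C_1$ as in \ref{k:kas}, and put $h_k=1-j_k$. By the previous paragraph, $\|h_k\|=1$. Choose dense sequences $(x^{(i)})$ in $\C_1$ and $(y^{(i)})$ in $\J$. After passing to a subsequence, we have
\[
\|h_k\|>1-\tfrac1k,\quad\sup_{g\in C_k}\|\alpha_g(h_k)-h_k\|<\tfrac1k,\quad\|[h_k,x^{(i)}]\|<\tfrac1k,\quad\|h_ky^{(i)}\|<\tfrac1k
\]
for $i\leq k$. Fix equicontinuous representatives of all these elements, using positive contractions $h_{k,n}$ for $h_k$. By \ref{e:unif}, there are sets $N_1\supseteq N_2\supseteq\cdots$ in $\omega$, with empty intersection, such that the four inequalities hold for the $n$-th terms whenever $n\in N_k$. Consider the sequence whose $n$-th term is $h_{k,n}$ for $n\in N_k\setminus N_{k+1}$, and is $1$ for $n\notin N_1$. Its terms indexed by $N_k$ are moved less than $1/k$ by $C_1$, and the remaining terms come from finitely many equicontinuous sequences. It is therefore equicontinuous. Its class $h\in\Aw$ is positive, invariant and of norm one. Moreover, $h$ commutes with $\C_1\supseteq\A$, and $h\J=0$.

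For $b\in\D$, choose $x$ with $(x,1\otimes b)\in\C$ and set $\theta(b)=hx$. This is independent of the choice, since $h\J=0$. For $a\in\A$ we have $[x,a]\in\J$, so $\theta(b)\in\Fw$. The remaining properties follow because $\C$ is an invariant $*$-subalgebra and $h$ is invariant and commutes with $\C_1$.
\end{proof}

Nuclearity enters through the next lemma, whose proof is a standard argument of Kirchberg; compare \cite{KP}.

\begin{lemma}\label{l:dom}
Let $\A$ be a unital separable simple nuclear infinite dimensional C*-algebra, contained unitally in a C*-algebra $\E$. Let $h\in\E\cap\A'$ be a positive element which is full in $\E$. Then the inclusion $\A\to\E$ is a point-norm limit of unital maps of the form
\begin{equation}\label{eq:form}
a\mapsto\sum_{i=1}^mx_i^*ah^2x_i,\qquad m\in\bN,\ x_i\in\E .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the point-norm closure of all maps \eqref{eq:form}, unital or not. It is closed under sums. It is also closed under $\Phi\mapsto\sum_{i,j}b_i^*\Phi(c_i^*\,\cdot\,c_j)b_j$ for finitely many $b_i,c_i\in\A$, because $h$ commutes with $\A$.

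Fix a pure state $\rho$ of $\A$. Given finitely many $a\in\A$ and $\epsilon>0$, take $b$ as in \ref{k:exc}, and put $b_1=\min(2b,1)$ and $b_0=(b-\frac12)_+$. Then $b_1b_0=b_0\neq0$ and $\|b_1(a-\rho(a))b_1\|<4\epsilon$. As $\A$ is simple, the ideal of $\E$ generated by $b_0^2h^2$ contains $h^2$. Hence $\sum_ix_i^*b_0^2h^2x_i=1$ for some $x_i\in\E$, and then
\[
\Big\|\sum_i(b_0x_i)^*ah^2(b_0x_i)-\rho(a)1\Big\|\leq4\epsilon .
\]
Thus $\rho(\cdot)1\in\mathcal S$.

The identity map of $\A$ is a point-norm limit of compositions $\psi\circ\varphi$ of unital completely positive maps through matrix algebras. By \ref{k:voi}, applied to the GNS representation of $\rho$, the map $\varphi$ is a limit of maps $a\mapsto[\rho(c_i^*ac_j)]_{ij}$. Since $[\psi(e_{ij})]_{ij}$ is positive, we can write $\psi(e_{ij})=\sum_lb_{li}^*b_{lj}$. It follows that $\psi\circ\varphi\in\mathcal S$, and so the inclusion belongs to $\mathcal S$. Finally, an approximant $\Phi$ of the form \eqref{eq:form} is made unital by replacing $x_i$ with $x_i\Phi(1)^{-1/2}$.
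\end{proof}

\begin{proof}[Proof of Theorem \ref{t:a}]
Assume (ii) or (iii). Let $\D\cong\O_\infty$ be the Cuntz-Pimsner algebra of the Hilbert space $L^2(G)\otimes\ell^2$, with the generalized gauge action induced by $\lambda\otimes I$. Take $h$ and $\theta$ from Proposition \ref{p:cone}. The maps $t_i(\xi)=\theta(S_{\xi\otimes\delta_i})$, for $i\in\bN$, are equivariant and satisfy \eqref{eq:t} with $\E=\Aw$.

Since $h$ is non-zero and invariant, either assumption implies that it is full in $\Aw$. By Lemma \ref{l:dom}, there are unital maps $\Phi_k(a)=\sum_{i\leq m_k}x_{k,i}^*ah^2x_{k,i}$ with $\Phi_k(a)\to a$ for every $a\in\A$. Put $s_k=\sum_{i\leq m_k}t_i[x_{k,i}]$. By \eqref{eq:avg},
\[
s_k(\xi)^*as_k(\eta)=\int_G\ol{\xi(g)}\eta(g)\,\alpha_g\big(\Phi_k(\alpha_g^{-1}(a))\big)\,dg .
\]
Taking $a=1$ shows that $s_k$ is a shift family in $\Aw$. For a unit vector $\xi$, dominated convergence gives $s_k(\xi)^*as_k(\xi)\to a$ for all $a\in\A$. Expanding $|as_k(\xi)-s_k(\xi)a|^2$, we find that $\|[s_k(\xi),a]\|\to0$. Now (i) follows from Lemma \ref{l:approx}.

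Conversely, let $s$ be a shift family in $\Finf$. Its image in $\Fw$ is also a shift family, so $G$ acts faithfully there. Since $\dim L^2(G)\geq2$, the algebra $\Finf$ contains an infinite sequence of isometries $r_i$ with orthogonal ranges. If $a\in\A$ is positive and non-zero, write $1=\sum_iz_i^*az_i$ in $\A$. Then $z=\sum_iz_ir_i$ satisfies $z^*az=1$. Passing to a term of a representative of $z$, we see that $\A$ is purely infinite.

It remains to prove that $\Aw$ and $\Fw$ are purely infinite and simple. Let $x$ be a positive element of norm one in either algebra, represented by an equicontinuous sequence of positive contractions $x_n$. By \ref{k:kp}, there are contractions $w_n\in\A$ with $w_n^*x_nw_n\geq3/4$ for all $n$ in some set $N\in\omega$. If $x\in\Fw$, we can also arrange that $(w_n)$ is central along $\omega$. Choose a unit vector $\xi\in\rC_c(G)$ such that $\|\alpha_g^{-1}(x_n)-x_n\|\leq1/4$ for all $n$ and all $g\in\supp\xi$.

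Apply the construction of Subsection \ref{ss:isa} with $\E=\Ai$ and $h=1$. The contractions $W_n=s[w_n](\xi)\in\Ai$ satisfy
\[
\|\alpha_g(W_n)-W_n\|\leq\|\lambda_g\xi-\xi\|,\qquad\|[W_n,a]\|\leq\sup_{g\in\supp\xi}\|[w_n,\alpha_g^{-1}(a)]\|,
\]
and \eqref{eq:avg} gives $W_n^*x_nW_n\geq1/2$ for $n\in N$. Represent $W_n$ by an equicontinuous sequence of contractions, and let $v_n\in\A$ be one of its terms. By \ref{e:unif}, a late enough term satisfies these three estimates up to $1/n$, for all $g\in C_1$ and for the first $n$ elements $a$ of a dense sequence. By \ref{e:mod}, the sequence $(v_n)$ defines an element $v\in\Aw$, and $v^*xv\geq1/2$. If $(w_n)$ is central along $\omega$, then $v\in\Fw$, because $\{\alpha_g^{-1}(a):g\in\supp\xi\}$ is compact. Neither algebra is $\bC$, so both are purely infinite and simple. In particular, (ii) and (iii) hold.
\end{proof}

For $G=\bR$, faithfulness means that the flow has no non-zero period. We obtain the following.

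\begin{corollary}\label{c:flow}
A flow $\alpha$ on a unital Kirchberg algebra $\A$ has the Rokhlin property if and only if $\Aw$ is $\bR$-simple and the induced flow on $\Fw$ is not periodic.
\end{corollary}

Next we show that, apart from pointwise outerness, shift-absorption is a condition near the identity of $G$.

\begin{corollary}\label{c:open}
Let $\alpha$ be an action of $G$ on a unital Kirchberg algebra $\A$, and let $H\subseteq G$ be an open subgroup. Then $\alpha$ is isometrically shift-absorbing if and only if it is pointwise outer and $\alpha|_H$ is isometrically shift-absorbing.
\end{corollary}

\begin{proof}
If $H=\{e\}$, this is the discrete case recalled in Subsection \ref{ss:isa}, so assume otherwise. The actions $\alpha$ and $\alpha|_H$ have the same equicontinuous sequences. Inner automorphisms act trivially on $\Fw$, so the forward implication follows from Theorem \ref{t:a}.

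For the converse, Theorem \ref{t:a} applied to $H$ shows that $\Fw$ is simple, and that the kernel $N$ of the action of $G$ on $\Fw$ meets $H$ trivially. We must show that $N=\{e\}$. Suppose that $e\neq k\in N$. As $N$ is discrete and normal, the centralizer of $k$ is open. Choose a unit vector $\xi\in\rC_c(H)$ supported in this centralizer, and a shift family $s:L^2(H)\to\Finf$ for $H$. Note that $\alpha_k$ fixes $\Finf$ pointwise, since otherwise a subsequence would give an element of $\Fw$ moved by $\alpha_k$. Consequently,
\[
\alpha_k(s[w](\xi))=s[\alpha_k(w)](\xi),\qquad w\in\A .
\]

By the discrete case, applied to the group generated by $k$, there is a central sequence of contractions $w_n$ with $w_n^*w_n\to1$ and $w_n^*\alpha_k(w_n)\to0$. Put $W_n=s[w_n](\xi)$. By \eqref{eq:avg}, we have $W_n^*W_n\to1$ and $W_n^*\alpha_k(W_n)\to0$. Selecting terms as at the end of the proof of Theorem \ref{t:a}, we obtain an isometry $v\in\Fw$ with $v^*\alpha_k(v)=0$. This contradicts $k\in N$.
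\end{proof}

For example, suppose that $G$ has a compact open subgroup $K$. Combining Corollary \ref{c:open} with Izumi's theorem quoted in the introduction, a pointwise outer action on a unital Kirchberg algebra $\A$ is isometrically shift-absorbing as soon as $\A^K$ is a Kirchberg algebra with trivial relative commutant in $\A$.

\section{Generalized gauge actions on graph algebras}\label{s:graph}

In this section $\A=\O_X$ is as in Subsection \ref{ss:graph}, and $\alpha$ is a generalized gauge action. For connected groups, we verify faithfulness in Proposition \ref{p:faithful} and $G$-simplicity in Proposition \ref{p:simple}. Theorem \ref{t:b} then follows with the help of Corollary \ref{c:open}.

\begin{proposition}\label{p:faithful}
Suppose that $G$ is connected. If $\alpha_g$ acts trivially on $\Fw$, then $\alpha_g$ is inner.
\end{proposition}

\begin{proof}
The formula $\Phi(x)=\sum_fS_fxS_f^*$ defines an equivariant unital endomorphism of $\A\cap\B'$, and $\Phi(x)S_f=S_fx$ for every edge $f$. Therefore the averages $\frac1n\sum_{j<n}\Phi^j(x)$ form an equicontinuous central sequence. This defines an equivariant linear map $z:\A\cap\B'\to\Fw$.

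Let $v_0,\ldots,v_{r-1}$ be distinct vertices such that $Z=X_{v_0v_1}\otimes\cdots\otimes X_{v_{r-1}v_0}$ is non-zero, and let $\xi\in Z$ be a unit vector. Then $S_\xi$ is an isometry in $p_{v_0}\A p_{v_0}$, and the usual gauge action shows that its spectrum is rotation invariant. Hence there is a state $\rho$ with $\rho(S_\xi)=1$. Its GNS vector is fixed by $S_\xi$ and $S_\xi^*$, so $\rho\circ\Phi^r=\rho$ on $\A\cap\B'$. For $0<j<r$ we have $\Phi^j(S_\xi)S_\xi=0$, because $v_j\neq v_0$. It follows that $\|z(S_\xi)\|\geq1/r$.

Thus $\xi\mapsto z(S_\xi)$ is injective on $Z$, and so $u_g$ is the identity on every such space $Z$. By strong connectivity, each non-zero $X_{vw}$ is a tensor factor of one of them. So $u_g$ acts on $X_{vw}$ by a scalar $c_{vw}$, and these scalars have product $1$ along every closed path. Using strong connectivity again, $c_{vw}=c_v\ol{c_w}$ for some unimodular scalars $c_v$. Hence $\alpha_g=\Ad\big(\sum_vc_vp_v\big)$.
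\end{proof}

Fix a vertex $v$. Let $Y$ be the algebraic span of the closed paths at $v$ of positive length which meet $v$ only at their endpoints. Since $E$ is not a cycle, $\dim Y\geq2$. None of these paths is an initial segment of another, so
\[
S_\zeta^*S_{\zeta'}=\langle\zeta,\zeta'\rangle p_v,\qquad\zeta,\zeta'\in Y^{\otimes k}.
\]
Concatenation identifies $\bigoplus_{k\geq0}Y^{\otimes k}$ with a dense subspace of $\L_v$. The next lemma extends the displayed identity to tensors of mixed degree. Its use of determinant vectors follows Doplicher and Roberts \cite{DR}.

\begin{lemma}\label{l:marker}
Let $Y_0\subseteq Y$ be a subspace of finite dimension $d\geq2$, and let $N\in\bN$. Some tensor power of $Y_0$ contains an $\mathrm{SU}(Y_0)$-fixed unit vector $m$ such that
\[
S_m^*S_\eta^*S_{\eta'}S_m=\langle\eta,\eta'\rangle p_v,\qquad\eta,\eta'\in\textstyle\bigoplus_{k\leq N}Y^{\otimes k}.
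\]
\end{lemma}

\begin{proof}
It suffices to arrange that $S_m^*S_\zeta S_m=0$ for $\zeta\in Y^{\otimes k}$ and $1\leq k\leq N$. Equivalently, $\zeta\otimes m$ should be orthogonal to $m\otimes\zeta'$ for all $\zeta,\zeta'\in Y^{\otimes k}$.

Let $a\in Y_0^{\otimes d}$ be an antisymmetric unit vector, and let $\Sigma$ exchange legs $1$ and $d+1$ of $Y_0^{\otimes2d}$. Since $\langle a\otimes a,\Sigma(a\otimes a)\rangle=1/d$, the vector $b=(I+\Sigma)(a\otimes a)$ is non-zero. Both $a$ and $b$ are fixed by $\mathrm{SU}(Y_0)$. Permuting the legs of $a\otimes b^{\otimes N}$ and normalizing, we obtain a vector $m$ which is antisymmetric in the legs $(1,N+2)$, and symmetric in the legs $(1+k,N+2+k)$ for each $1\leq k\leq N$. In the latter pair of legs, $\zeta\otimes m$ is antisymmetric while $m\otimes\zeta'$ is symmetric.
\end{proof}

\begin{proposition}\label{p:simple}
Suppose that $G$ is a connected Lie group which acts faithfully on $X$, and that condition \textup{(b)} of Theorem \ref{t:b} holds. Then $\Aw$ is $G$-simple.
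\end{proposition}

\begin{proof}
The Lie algebra of $G$ embeds in $\mathfrak u(X)$. So the universal cover of $G$ is $V\times K$, where $V$ is a vector group and $K$ is compact, connected and semisimple; either factor may be trivial. Passing to this cover changes neither the equicontinuous sequences nor the invariant ideals. By a \emph{weight} we mean a weight of $V$, viewed in the dual space $V^*$. Weight spaces are $K$-invariant, $K$ has no non-trivial characters, and $Y$ is an increasing union of finite dimensional invariant subspaces.

We first translate condition (b). For each non-zero $t\in V$, the flow along $t$ has a closed path of negative energy. Repeating this path and joining it to $v$ gives such a path at $v$, so some weight $\chi$ of $Y$ has $\chi(t)<0$. By compactness of the unit sphere of $V$, there is an invariant subspace $Y_0\subseteq Y$, of finite dimension at least $2$, whose weights generate $V^*$ as a convex cone. The top exterior power of the $\chi$-weight space of $Y_0$ gives a $K$-fixed unit vector whose weight is a positive multiple of $\chi$. Taking tensor products of these vectors, we find $R>0$ with the following property.
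\begin{equation}\label{eq:drift}
\parbox{0.8\textwidth}{Every point of $V^*$ is within $R$ of the weight of a $K$-fixed unit weight vector in some $Y^{\otimes k}$.}
\end{equation}

Let $\I$ be a non-zero invariant ideal of $\Aw$. As $p_v$ is full in $\A$, the ideal $\I$ contains a non-zero positive element $x=p_vxp_v$. Averaging over $K$ and rescaling, we may assume that $\|x\|=1$ and that $x$ is represented by an equicontinuous sequence of $K$-fixed self-adjoint polynomials $x_n\in p_v\A p_v$. For a cube $Q\subseteq V^*$ centred at $0$, let $F$ be the Fej\'er kernel on $V$, with Fourier transform $\nu\mapsto|Q\cap(\nu+Q)|/|Q|$. By equicontinuity, we can fix $Q$ so large that
\[
\|\alpha_F(x_n)-x_n\|<\tfrac14,\qquad n\in\bN .
\]

Fix $n$ with $\max\spec(x_n)>3/4$; the set of such $n$ belongs to $\omega$. Choose a self-adjoint expression for $x_n$ in paths that start at $v$ and have length at most $L$. The essential spectrum of $\widetilde x_n$ on $\L_v$ is the spectrum of $x_n$ in $p_v\A p_v$. So, for some $L'\geq L$, the compression $y$ of $\widetilde x_n$ to the span $W$ of the closed paths at $v$ with length in $[L,L']$ has an eigenvalue larger than $3/4$. For $\eta'\in W$ we have $x_nS_{\eta'}=S_{\widetilde x_n\eta'}$. Take $m$ from Lemma \ref{l:marker} with $N=L+L'$. Then
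\begin{equation}\label{eq:compress}
(S_\eta S_m)^*x_n(S_{\eta'}S_m)=\langle\eta,y\eta'\rangle p_v,\qquad\eta,\eta'\in W .
\end{equation}

The vector $m$ is an eigenvector for $\mathrm U(Y_0)$, so it is a $K$-fixed weight vector. Hence \eqref{eq:compress} remains true with $\alpha_g(x_n)$ and $u_gyu_g^*$ in place of $x_n$ and $y$. In particular, $y$ commutes with $K$. Moreover, as $\|S_\eta S_m\|=\|\eta\|$, the operator $y$ is within $1/4$ of
\[
\int_VF(t)\,u_tyu_t^*\,dt=\frac1{|Q|}\int_{V^*}P_\nu yP_\nu\,d\nu ,
\]
where $P_\nu$ is the projection of $W$ onto the weights in $\nu+Q$. Since $|Q|^{-1}\int P_\nu\,d\nu=I$, some $P_\nu yP_\nu$ has an eigenvalue $c_n>1/2$. Let $W_0\subseteq P_\nu W$ be an irreducible $K$-submodule of the corresponding eigenspace, with orthonormal basis $\eta_1,\ldots,\eta_r$.

As a $K$-module, $W_0$ embeds in a tensor power of some finite dimensional invariant subspace $Y_1\subseteq Y$. The dual of $Y_1$ is isomorphic to $\bigwedge^{\dim Y_1-1}Y_1$ as a $K$-module. So the dual of $W_0$ embeds in some $Y^{\otimes k}$ and, being irreducible, in a single weight space of it. Choose orthonormal vectors $\zeta_1,\ldots,\zeta_r$ in that weight space such that $\sum_i\eta_i\otimes\zeta_i$ is $K$-fixed. Let $\nu'$ be the common weight of the vectors $m\otimes\zeta_i$. By \eqref{eq:drift}, there is a $K$-fixed unit weight vector $\kappa$ in a tensor power of $Y$ whose weight is within $R$ of $-\nu-\nu'$. Put
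\[
w_n=r^{-1/2}\sum_{i=1}^rS_{\eta_i}S_mS_{\zeta_i}S_\kappa .
\]
By Lemma \ref{l:marker} and \eqref{eq:compress}, we have $w_n^*w_n=p_v$ and $w_n^*x_nw_n=c_np_v$. For the remaining indices $n$, put $w_n=0$.

Each $w_n$ is $K$-fixed, and is a finite sum of eigenvectors of $V$ whose weights are within $R$ of $Q$. Choose $f\in L^1(V)$ whose Fourier transform equals $1$ on this bounded set. Then $w_n=\alpha_f(w_n)$ for all $n$, so $(w_n)$ is equicontinuous. Its class $w$ satisfies $w^*xw\geq\frac12p_v$. Hence $p_v\in\I$, and so $\I=\Aw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:b}]
Assume (a) and (b). By (a), the representation of $G$ on the finite dimensional space $X$ is injective. So $G$ has no small subgroups, and is therefore a Lie group \cite{MZ}. Its identity component $G^0$ is open. If $G^0$ is non-trivial, then $\alpha|_{G^0}$ is isometrically shift-absorbing by Propositions \ref{p:faithful} and \ref{p:simple} and Theorem \ref{t:a}. If $G^0$ is trivial, the same holds vacuously. Corollary \ref{c:open} now shows that $\alpha$ is isometrically shift-absorbing.

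Conversely, let $s$ be a shift family in $\Finf$. Condition (a) holds by Corollary \ref{c:open}. Suppose that (b) fails for some $\gamma$, and put $\beta=\alpha\circ\gamma$. Then all closed paths have non-negative energy, so the energies of all paths are bounded below.

The representation $\lambda\circ\gamma$ is non-trivial and commutes with complex conjugation, so the spectrum of its generator contains a negative number. Hence there are $c>0$, $\xi\in L^2(G)$ and $f\in L^1(\bR)$ such that $\int f(t)e^{it\nu}\,dt=0$ for $\nu>-c$, while $\int f(t)\lambda_{\gamma(t)}\xi\,dt$ is a unit vector. Then $\beta_f(s(\xi))$ is an isometry. Approximating a late term of a representative of $s(\xi)$, we find a polynomial $a$ such that $x=\beta_f(a)$ is left invertible in $\O_X$. The element $x$ is a linear combination of monomials $S_\mu S_\nu^*$ with $\varepsilon(\mu)-\varepsilon(\nu)\leq-c$.

Let $\F_r\subseteq\F$ be the closed span of the paths of energy at most $r$. The operator $\widetilde x$ maps $\F_r$ into $\F_{r-c}$. It is left invertible modulo compact operators, so its kernel is finite dimensional, and
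\[
\dim\F_r\leq\dim\F_{r-c}+\dim\ker\widetilde x .
\]
Since $\F_r=0$ for sufficiently negative $r$, the dimension of $\F_r$ is finite and grows at most linearly in $r$. On the other hand, paths of length at most $k$ have energy $O(k)$, and their number grows exponentially because $\dim Y\geq2$. This contradiction proves (b).
\end{proof}

\end{document}
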